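\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\ext{\operatorname{ext}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\im{\operatorname{im}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\LG{\operatorname{LG}}
\newcommand\C{\mathbb{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\fS{\mathfrak{S}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fp{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Galois groups of Lagrangian Schubert problems]{A dichotomy for Galois groups of Schubert problems on Lagrangian Grassmannians}
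\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a doubly transitive Galois group of a Schubert problem on a Lagrangian Grassmannian is the full symmetric group.
\end{abstract}

\section{Introduction}

\subsection{The dichotomy in Schubert calculus}
As the flags in a Schubert problem vary, its $d$ solutions are permuted by a transitive group $\Gamma\subset\fS_d$, the {\em Galois group} of the problem. Harris [H] showed that several enumerative problems have Galois group $\fS_d$ by proving double transitivity and then exhibiting a transposition.

For ordinary Grassmannians, Vakil [V] gave criteria for $\Gamma$ to contain the alternating group and, extending an example of Derksen, found problems for which it is much smaller. Leykin--Sottile [LS] computed many examples numerically. Brooks--Mart\'in del Campo--Sottile [BMS] proved that $\Gamma$ contains the alternating group for all problems on $2$-planes, and Sottile--White [SW] proved double transitivity for special problems and for problems on $3$-planes. In [SW] it is conjectured that $\Gamma$ is either $\fS_d$ or imprimitive. Some of Vakil's groups are primitive, and Mart\'in del Campo--Sottile--Williams [MSW] recorded the form of the dichotomy which agreed with all the examples known to them:
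\begin{center}
{\em a Schubert Galois group is either $\fS_d$ or not doubly transitive.}
\end{center}
We refer to [SY] for a survey. The purpose of this paper is to prove this dichotomy for every Schubert problem on every Lagrangian Grassmannian.

The closest earlier result in this setting is due to Hashimoto--Kadets [HK]. Their theorem on Fano problems covers linear spaces on intersections of quadrics, which form one family of Lagrangian Schubert problems (Example~\ref{ex}(1)). For three or more quadrics they show that $\Gamma$ is alternating or symmetric, and Yahl [Y] decided some small Fano problems by computer.

\subsection{Results for Lagrangian Grassmannians}
Let $\LG(n)$ be the variety of Lagrangian subspaces of a complex symplectic space of dimension $2n$. Its Schubert classes $\sigma_\lambda$ are indexed by strict partitions $\lambda$ with parts at most $n$. Fix $\lambda^1,\dots,\lambda^s$ such that
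\begin{equation}\label{problem}
\sigma_{\lambda^1}\cdots\sigma_{\lambda^s}=d\,[\mathrm{pt}],\qquad d>0,
\end{equation}
and let $\Gamma\subset\fS_d$ be the Galois group. Our main result is the following (cf.\ Section~\ref{sec:main}).

\begin{theorem}\label{main}
If $\Gamma$ is doubly transitive, then $\Gamma=\fS_d$. Moreover, for $d\geq3$, $\Gamma$ is never the alternating group on the solutions.
\end{theorem}

Let $\ell(\lambda)$ be the number of parts of $\lambda$, and put $e=\sum_i\ell(\lambda^i)-n$. By Pragacz [P], the classes $\sigma_\lambda$ multiply as the Schur functions $Q_\lambda=2^{\ell(\lambda)}P_\lambda$, and the $P_\lambda$ have integer structure constants. Hence
\begin{equation}\label{pragacz}
d\geq 2^e.
\end{equation}
When the inequality is strict we can say more. The $s$ flags induce $s$ flags on a solution $W$. On the variety $\cF$ of such $s$-tuples there is a natural $\GL(W)$-linearized line bundle $\cL$, and hence a notion of stability (see Sections~\ref{sec:univ} and~\ref{sec:inv}).

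\begin{theorem}\label{second}
Assume that $d\neq2^e$; for instance, that $d$ is not a power of $2$.
\begin{enumerate}
\item If the general point of $\cF$ is stable, then $\Gamma=\fS_d$.
\item If $\Gamma$ is primitive, then there is a simply laced root system $\Phi$, possibly reducible, with Weyl group $\mathcal W(\Phi)$, such that $\mathcal W(\Phi)\subset\Gamma\subset\operatorname{Aut}(\Phi)$ and the solutions are identified equivariantly with the Weyl orbit of a minuscule weight.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not determine which root systems occur in (2), nor do we classify the primitive groups when $d=2^e$. Theorem~\ref{main} has no such restriction.
\end{remark}

The proof is a study of the branch divisors of the universal intersection $\pi:X\to Y$, where $Y$ is the variety of $s$-tuples of isotropic flags. The conormal vector of a branch divisor determines an isotropic subspace $U$. We show that the local monodromy is a product of disjoint transpositions, indexed by the solutions of a smaller Schubert problem in $U^\perp/U$ (Proposition~\ref{inertia}).

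One would like double transitivity to force this product to be a single transposition. This is false: the local monodromy can move every solution even when $\Gamma=\fS_d$ (Example~\ref{ex}(2)). What we prove is that such a divisor carries destabilizing subspaces for $\cL$. If all the branch divisors are of this kind, an argument of Belkale--Kumar--Ressayre [BKR], given there for birational $\pi$, can be extended to show that each power of $\cL$ has only one invariant section up to scalars. It follows that $d=2^e$ and that the unramified locus of $\pi$ is simply connected (Section~\ref{sec:inv}). Finally, a comparison of two kinds of pairs of solutions (Section~\ref{sec:pairs}) shows that $\pi$ would then be a Galois covering.

In Theorem~\ref{main}, ``doubly transitive'' cannot be weakened to ``primitive'' (Example~\ref{ex}(1)). The theorem also fails for the group induced on a block of solutions (Example~\ref{ex}(3)).

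\section{Notation}\label{sec:not}

We work over $\C$. A {\em filtered space} is a finite dimensional vector space $M$ with $s$ finite increasing filtrations $F^1,\dots,F^s$ indexed by $\mathbb Z$. The jumps of $F^i$, with multiplicities, are the {\em $i$-weights} of $M$, and together they form its {\em type}. Let $\cF_M$ be the product of flag varieties parametrizing all the structures of this type on the vector space $M$. We call $M$ {\em general} if it is a general point of $\cF_M$. Subspaces, quotients and tensor products carry the induced filtrations, and $F_x(M^*)=(F_{-x-1}M)^\perp$.

Let $H^0(M)$ and $H^1(M)$ be the kernel and cokernel of
\begin{equation}\label{complex}
M\to\bigoplus_i M/F^i_0M .
\end{equation}
Write $h^0,h^1$ for their dimensions and $\chi=h^0-h^1$. We call $M$ {\em acyclic} if $h^0=h^1=0$. A subspace and its quotient give a long exact sequence, and
\begin{equation}\label{dual}
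H^1(M)^*=\Bigl\{(\xi_i)\in\bigoplus_iF^i_{-1}(M^*):\ \sum_i\xi_i=0\Bigr\}.
\end{equation}
We put $\Hom(A,M)=H^0(A^*\otimes M)$, the space of maps preserving all the filtrations, and $\Ext(A,M)=H^1(A^*\otimes M)$. Their dimensions are $\hom$ and $\ext$, and the difference is
\begin{equation}\label{euler}
\chi(A,M)=\dim A\dim M-\sum_i\#\{(v,x):v<x\},
\end{equation}
where $v$ and $x$ run over the $i$-weights of $A$ and $M$ respectively. Setting $e(M)=-\chi(M^*)=\sum_i\dim F^i_{-1}M-\dim M$, we have
\begin{equation}\label{skew}
\chi(\wedge^2M^*)=\chi(\Sym^2M^*)+e(M).
\end{equation}

For $S\subset M$, let $\cZ(S,M)$ be the variety of pairs consisting of a point of $\cF_M$ and a subspace which has the type of $S$ for that point. We use the following known facts (cf.\ [Sc], [B]).

\begin{lemma}\label{sub}
\begin{enumerate}
\item $\cZ(S,M)$ is a homogeneous bundle over a Grassmannian, whose fiber is a bundle of affine spaces over $\cF_S\times\cF_{M/S}$. It is smooth and irreducible of dimension $\dim\cF_M+\chi(S,M/S)$.
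\item The differential of $\cZ(S,M)\to\cF_M$ has kernel $\Hom(S,M/S)$ and cokernel $\Ext(S,M/S)$. In particular, if $M$ is general, then $\Ext(S,M/S)=0$ for every subspace $S$.
\item If $\Ext(A,M)\ne0$ for a general pair $(A,M)$ of given types, then the general $M$ has a quotient $M_0$ with $\chi(A,M_0)<0$.
\end{enumerate}
\end{lemma}

Part (3) is [Sc, Theorem 5.4] for a star-shaped quiver. (Replacing a quotient representation by the filtered space at its central vertex does not increase $\chi(A,\cdot)$.)

Let $(V,\omega)$ be symplectic of dimension $2n$, $G=\Sp(V)$ and $\fg=\Sym^2V$. We index an isotropic flag $F$ so that its weights are $\pm1,\dots,\pm n$; thus $F_{-1}$ is Lagrangian. The cotangent space to the flag variety at $F$ is $F_{-1}\fg$. The Schubert cell $C_\lambda(F)$ consists of the Lagrangians $W$ whose negative weights are the $-\lambda_j$. Its tangent space at $W$ is $F_0\Sym^2W^*\subset\Sym^2W^*=T_W\LG(n)$. More precisely, for a Lagrangian splitting $V=W\oplus W^*$ compatible with $F$, the cell consists of the graphs of the forms in $F_0\Sym^2W^*$.

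By Gaussian elimination, a symmetric or alternating form in $F_0(W^*\otimes W^*)$ has, in a suitable basis $(b_x)$ of $W$ adapted to $F$ and indexed by the weights, the {\em normal form}
\begin{equation}\label{normal}
\sum_{x\in J}\pm\, b_x^*\otimes b_{\iota x}^*,\qquad x+\iota x>0.
\end{equation}
Here $\iota$ is an involution of a set $J$ of weights, and the signs are all $+$ in the symmetric case. In particular, $G$ has finitely many orbits on the triples $(F,W_1,W_2)$ with $W_1,W_2\in C_\lambda(F)$.

\section{A lemma on conormal varieties}

Let $G_1$ be $\GL(E)$ or $\Sp(E)$, let $Y_1$ be the product of $s$ copies of its flag variety, and let $D\subset Y_1$ be a $G_1$-stable prime divisor. Let $\nu=(\nu_i)$ be a nonzero conormal vector to $D$ at a general point $y$. The $\nu_i$ are endomorphisms of $E$ with sum zero. Put $E_1=\sum\im\nu_i$ and $E_2=\bigcap\ker\nu_i$.

\begin{lemma}\label{generic}
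Assume $E_1\subset E_2$, and let $Q\subset G_1$ be the subgroup acting trivially on $E_1$ and on $E/E_2$. Then $Q^sy\subset D$, and $\nu$ is conormal to $D$ along $Q^sy$. Consequently the flags induced on $E_2/E_1$ are general, even relative to $\nu$ and the filtered space $E_1$.
\end{lemma}

\begin{proof}
Let $\mathcal N\subset T^*Y_1$ be defined by $\sum\nu_i=0$ and $\nu_i\nu_j=0$ for all $i,j$. We first show that $\mathcal N$ is isotropic, by the usual argument for nilpotent cones (cf.\ [La]). For a point of $\mathcal N$, the $\nu_i$ lie in the nilradical of a common parabolic subgroup. Let $Z$ be the variety of pairs formed by a point of $Y_1$ and a conjugate of this parabolic, in the same $s$ relative positions. Then $\nu$ annihilates the image of the differential of $Z\to Y_1$. So the Liouville form vanishes on the set of covectors obtained from $Z$ in this way. Only finitely many $Z$ occur, whence $\dim\mathcal N\le\dim Y_1$.

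The group $Q$ is connected and fixes each $\nu_i$. As $(y,\nu)$ varies and $g$ runs over $Q^s$, the points $(gy,\nu)$ form an irreducible subset of $\mathcal N$. It contains a dense subset of the conormal variety of $D$, so by dimension it lies in that variety. The last assertion follows because $Q$ maps onto $\GL(E_2/E_1)$ or $\Sp(E_2/E_1)$.
\end{proof}

\section{The universal intersection and its ramification divisor}\label{sec:univ}

Fix a problem \eqref{problem}. Let $Y$ be the variety of $s$-tuples $y=(F^1,\dots,F^s)$ of isotropic flags, and put
$$X=\Bigl\{(y,W):W\in\bigcap_iC_{\lambda^i}(F^i)\Bigr\}.$$
Define $\bar X$ in the same way from the closed Schubert varieties. Then $X$ is smooth, and $\bar X$ is normal, projective and irreducible, being a bundle over $\LG(n)$ whose fiber is a product of Schubert varieties. By Kleiman's theorem [Kl], the projection $\pi:\bar X\to Y$ has degree $d$. By definition, $\Gamma$ is its monodromy group.

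Let $P$ be the stabilizer of a solution $W$, and put $\cF=\cF_W$. Note that $e(W)=e$. We have $X=G\times_PX_0$, where $X_0\to\cF$ is a $P$-equivariant bundle of affine spaces. Invariant divisors and functions on $\cF$ therefore pull back to $X$. At $(y,W)\in X$,
\begin{equation}\label{kerco}
\ker d\pi=H^0(\Sym^2W^*),\qquad(\im d\pi)^\perp=H^1(\Sym^2W^*)^*\subset T^*_yY .
\end{equation}
Since $\chi(\Sym^2W^*)=0$, the determinant of \eqref{complex} for $\Sym^2W^*$ is an invariant section $\theta$ of a line bundle $\cL$ on $\cF$. The ramification divisor $R\subset X$ is the pull-back of the divisor of $\theta$ (cf.\ [BK] and [BKR, \S\S4 and 6]).

\begin{lemma}\label{boundary}
Along a prime divisor in $\bar X\setminus X$, the map $\pi$ is generically \'etale, and the pull-back of an invariant rational function on $\cF$ has no pole.
\end{lemma}

\begin{proof}
Such a divisor is obtained by adding a box to some $\lambda^i$. This replaces the weights $-j,j+1$ by $j,-j-1$, or the weight $1$ by $-1$, and so is the action of a simple reflection. Moving the corresponding member of $F^i$ in its pencil does not change the Schubert variety. Thus $\pi$ is obtained by base change along a $\mathbb P^1$-bundle $Y\to Y'$. A general one of the resulting lines in $\bar X$ meets our divisor in a point, and on the rest of the line the filtrations of $W$ are constant. The ramification divisor and the polar divisor are therefore unions of such lines, while our divisor is not.
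\end{proof}

A {\em branch divisor} is a prime divisor of $Y$ dominated by a component of $R$. Since $Y$ is simply connected, purity of the branch locus and Lemma~\ref{boundary} show that $\Gamma$ is generated by the conjugates of the local monodromies around the branch divisors.

For $S\subset W$, put
\begin{equation}\label{mu}
\mu(S)=2\chi(\Sym^2S^*)+\chi(S,(W/S)^*)=\chi(S,W^*)+\chi(S^*).
\end{equation}
The last expression makes sense for subquotients of $W$ and is additive. To interpret $\mu$, let $\C^*$ scale the summand $S$ of the split point $S\oplus W/S\in\cF$, normalized so that the coordinates describing an extension of $W/S$ by $S$ have degree $1$. The three summands of $\Sym^2W^*$ then have degrees $2,1,0$. Hence, in an equivariant trivialization of $\cL$ near this point, an invariant section of $\cL^m$ is homogeneous of degree $m\mu(S)$. We call $W$ {\em semistable} if $\mu(S)\geq0$ for all $S$, and {\em stable} if the inequality is strict for $S\neq0,W$.

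\section{Study of the branch divisors}\label{sec:branch}

Let $B$ be a branch divisor, $y\in B$ a general point and $\xi=(\xi_i)$ a nonzero conormal vector at $y$. Define
$$U=\sum_i\im\xi_i\subset V.$$
The fiber $\pi^{-1}(y)$ is finite, and each of its points lies on a divisor which is \'etale over $B$ there. So the image of $d\pi$ contains $T_yB$ at each of them. By Lemma~\ref{boundary} and \eqref{kerco}, the critical points over $y$ are exactly the $(y,W)\in X$ with $W\supset U$. In particular, $U$ is isotropic. For such a $W$, the space $H^1(\Sym^2W^*)^*$ is spanned by $\xi$, and $H^0(\Sym^2W^*)$ by a form $q$ which, as a tangent vector, is transverse to $R$. Put
$$V'=U^\perp/U,\qquad W'=W/U,\qquad \nu_i=\xi_iq\in\operatorname{End}(W).$$

\begin{proposition}\label{inertia}
The critical points over $y$ correspond to the solutions of a general instance of a Schubert problem on the Lagrangian Grassmannian of $V'$. Let $d_B$ be their number. They lie on a single component of $R$, which is the pull-back of a prime divisor $D\subset\cF$. The section $\theta$ vanishes simply along $D$, with conormal vector $\nu$. The local monodromy around $B$ is a product of $d_B$ disjoint transpositions.
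\end{proposition}

\begin{proof}
The type of $W'$ is determined by those of $W$ and $U$, so the critical points form an intersection of Schubert cells in the Lagrangian Grassmannian of $V'$. It is finite, and the flags on $V'$ are general by Lemma~\ref{generic}. Moving these flags by $Q^s$ permutes the points transitively, because the universal intersection for $V'$ is irreducible. We also see that $W'$ is general and that $\Sym^2W'^*$ is acyclic.

If the flags on $W$ move by $a_i\in\operatorname{End}(W)$, the derivative of the determinant $\theta$ is a nonzero multiple of $\sum\langle\xi_i,a_i\cdot q\rangle$, hence of $\sum\operatorname{tr}(a_i\nu_i)$. If $\nu=0$, then $U\subset\ker q$, so that $q\in H^0(\Sym^2W'^*)=0$. This is absurd. Thus $\theta$ vanishes simply, and the ramification index is $2$.
\end{proof}

Put $p=\chi(\Sym^2U^*)$, and let $\cJ\subset\cF_U$ be the locus where $H^1(\Sym^2U^*)\ne0$. For $x\in\mathbb Z$, set
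$$\varphi_i(x)=\#\{v<x\}+\#\{v<-x\},$$
where $v$ runs over the $i$-weights of $U$. Finally, put $\delta_B=1$ if $q$ vanishes on $U\times U$, and $\delta_B=0$ otherwise.

\begin{lemma}\label{numerics}
\begin{enumerate}
\item At $U$, the locus $\cJ$ is smooth of codimension $p+1$, with conormal space $\{(\xi_iq'):q'\in H^0(\Sym^2U^*)\}$.
\item $\chi(U,W')=p=-\chi(U,W'^*)$.
\item If $M$ is a subquotient of $W'$ or of $W'^*$, then $\hom(U,M)=\ext(U,M^*)$, and so $\chi(U,M)=-\chi(U,M^*)$.
\item If $W'\neq0$, every $i$-weight of $W'$ minimizes $\varphi_i$, and $\sum_i\min\varphi_i=2\dim U$.
\item $\hom(U,W'^*)=\ext(U,W')=\delta_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $H^1(\Sym^2U^*)^*$ lies in $H^1(\Sym^2W^*)^*$ and contains $\xi$. So $h^1=1$ and $h^0=p+1$. Locally $\cJ$ is then defined by $p+1$ functions, whose differentials are the $(\xi_iq')$ for $q'$ in a basis of $H^0$. They are independent, since the images of the $\xi_i$ span $U$.

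(2)--(4) For the same reason, and by \eqref{dual}, the map $\phi\mapsto(\phi\xi_i)$ embeds $\Hom(U,M)$ in $\Ext(U,M^*)^*$ for every filtered space $M$. Hence
\begin{equation}\label{scott}
0\le-\chi(U,M)-\chi(U,M^*)=\sum_i\sum_x\varphi_i(x)-2\dim U\dim M,
\end{equation}
where $x$ runs over the $i$-weights of $M$. (This is an additive analogue of Scott's inequality [Sco].) The equalities $\chi(\Sym^2W^*)=\chi(\Sym^2W'^*)=0$ give $\chi(U,W'^*)=-p$, so $\chi(U,W')\le p$.

Let $\tilde\cJ$ be the preimage of $\cJ$ in $\cZ(U,W)$. At our point it is smooth of dimension $\dim\cF+\chi(U,W')-p-1$. A general $W\in D$ determines $\xi$ up to a scalar, hence $U$, and $\tilde\cJ$ contains the graph of $W\mapsto U$. Therefore $\chi(U,W')=p$, and $\tilde\cJ$ coincides locally with this graph.

So \eqref{scott} is an equality for $W'$ and $W'^*$, and by additivity for their subquotients. This gives (3). Applying \eqref{scott} to lines with arbitrary weights gives $\sum\min\varphi_i\geq2\dim U$, and the equality for $W'$ now gives (4).

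(5) As $\Sym^2W'^*$ is acyclic, $\Hom(U,W'^*)$ is identified with the space of forms in $H^0(\Sym^2W^*)$ that vanish on $U\times U$. Now use (3).
\end{proof}

\begin{lemma}\label{deltaone}
Assume $\delta_B=1$.
\begin{enumerate}
\item The connecting map $\Hom(U,W'^*)\to\Ext(U,W')$ of the sequence $0\to W'\to V'\to W'^*\to0$ is injective.
\item $W'$ has a quotient $M_0$ with $\hom(U,M_0)=0$ and $\ext(U,M_0)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here each $\nu_i$ kills $U$ and has image in $U$. Thus $\nu$ spans $\Ext(U,W')^*$.

(1) Suppose that the map $U\to W'^*$ defined by $q$ lifts to $\psi\in\Hom(U,V')$. Choose $a_0\in\fg$ and $a_i\in F^i_0\fg$, each inducing $q:W\to V/W$. After modifying them by elements of $\fp$ and $F_0^i\fp$ respectively, we may assume that each induces $\psi:U\to V'$. The tangent vector $q$ moves the flags on $W$ by the elements $a_i-a_0$. These preserve $U$, so $\operatorname{tr}((a_i-a_0)\nu_i)=0$. Thus $q$ is tangent to $R$, a contradiction.

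(2) By the description of $\tilde\cJ$ as a graph, $\ext$ is equal to $1$ near $(U,W')$ on $\cJ\times\cF_{W'}$. Every $\phi\in\Hom(U,W')$ therefore extends along this subvariety. So the first order obstruction $(\nu\phi,-\phi\nu)$ to extending $\phi$ is conormal to it:
$$\phi\nu_i=0,\qquad\nu_i\phi=\xi_iq'\quad\text{for some }q'\in H^0(\Sym^2U^*).$$
We claim that $\nu\phi=0$. The tangent space $\Hom(U,W')$ to the fiber of $\cZ(U,W)\to\cF$ has dimension $p+1$, so it is complementary to the tangent space of $\tilde\cJ$. A vector $\phi'$ in it moves the flags on $U$ by $\eta_i\phi'$, where $\eta_i:W'\to U$ is the difference between a splitting of $W$ compatible with $F^i$ and a fixed splitting. Since $\phi'\nu_i=0$, the covector $\nu\phi$ vanishes on all these vectors. It also vanishes on $\tilde\cJ$, and the claim follows.

Let $E_1=\sum\im\nu_i\subset U\subset E_2=\bigcap\ker\nu_i$. We have shown that $\Hom(U,W')=\Hom(U/E_1,E_2/U)$. By Lemma~\ref{generic} for $D\subset\cF$, the space $E_2/E_1$ is general. By Lemma~\ref{sub}(2), $U/E_1$ moves in it, with constant type, in a family of dimension $p+1$. The preimage of $D$ in $\cZ(U,W)$ thus has dimension $\dim\cF+p=\dim\cZ(U,W)$. Hence $\cZ(U,W)$ does not dominate $\cF$, and $\Ext\neq0$ for the general pair with the types of $U$ and $W'$. Lemma~\ref{sub}(3) gives a quotient $M_0$ of $W'$ with $\chi(U,M_0)<0$. Since $\ext(U,M_0)\le\ext(U,W')=1$, it has the required properties.
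\end{proof}

\begin{proposition}\label{destab}
There is a subspace $S$ with $U\subset S\subset W$ such that
$$\hom(S,W/S)=0,\qquad\ext(S,W/S)=\delta_B,\qquad\mu(S)\le-\delta_B.$$
If $\delta_B=0$ and $S=W$, then $d_B=1$.
\end{proposition}

\begin{proof}
The subspaces $N\subset W'$ with $\Hom(U,W'/N)=0$ are closed under intersection. Let $N$ be the smallest one, $M=W'/N$, and $S$ the preimage of $N$ in $W$. For any filtered space $Z$,
\begin{equation}\label{torsion}
\Hom(U,Z)=0\ \Longrightarrow\ \Hom(N,Z)=0.
\end{equation}
Indeed, if $N_1$ is the kernel of a map $N\to Z$, then $\Hom(U,N/N_1)=0$. So $\Hom(U,W'/N_1)=0$ and $N_1=N$.

We have $\ext(U,M)=\delta_B$; when $\delta_B=1$, this is because $M$ maps onto $M_0$. Hence $\Ext(U,W')\to\Ext(U,M)$ is bijective, $\Ext(U,N)=0$ and $\chi(U,N)=p+\delta_B$. Also $\Hom(N,M)=0$ by \eqref{torsion}, and $\Ext(N,M)=0$ because $W'$ is general. This proves the first two equalities.

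By Lemma~\ref{numerics}(3), $\Hom(U,N^*)=0$. So $\Hom(N,N^*)=0$, which forces $H^0(N^*)=0$. Next, $\Hom(U,V'/N)=0$: use Lemma~\ref{numerics}(5) if $\delta_B=0$, and Lemma~\ref{deltaone}(1) if $\delta_B=1$. So $\Hom(N,V'/N)=0$, and $\Hom(N,W'^*)$ embeds in $\Ext(N,M)=0$. Since $\mu(U)=2p-p$, we get
$$\mu(S)=p+\chi(U,N^*)+\chi(N,W'^*)+\chi(N^*)\le p-(p+\delta_B).$$

Finally, let $\delta_B=0$ and $N=W'$. For any critical point $W_1$ over $y$, we have $\Hom(U,V'/W_1')=0$. By \eqref{torsion} the map $W'\to V'/W_1'$ vanishes, so $W_1=W$.
\end{proof}

\section{Branch divisors and invariant theory}\label{sec:inv}

In this section we assume that
\begin{equation}\label{hyp}
\delta_B=1\quad\text{for every branch divisor }B.
\end{equation}
The next statement is the theorem of [BKR] for $\LG(n)$ when there are no branch divisors, and the last step of its proof follows [BKR, Proposition 3.1].

\begin{proposition}\label{rigid}
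For every $m\geq1$, $H^0(\cF,\cL^m)^{\GL(W)}=\C\theta^m$.
\end{proposition}

\begin{proof}
Let $f$ be an invariant section. We first show that it vanishes to order at least $m$ along the divisor $D$ attached to any branch divisor. Take $S$ as in Proposition~\ref{destab} and put $M=W/S$. The irreducible variety $\cZ(S,W)$ has the dimension of $D$, and its image contains the general point of $D$. So it maps into $D$.

Use the big cell at the split point $S\oplus M$ as a $\C^*$-equivariant chart $T_{-1}\oplus T_0\oplus T_1$. Here the coordinates on $T_j$ have degree $j$, and $T_0\oplus T_1$ is the locus where $S$ keeps its type; it lies in $D$. Since $\hom(S,M)=0$ and $\ext(S,M)=1$, the orbit map of the unipotent subgroup $S^*\otimes M\subset\GL(W)$ has injective differential, with image a hyperplane in $T_{-1}$. Choose a complementary line, with coordinate $z$, and let $\Sigma$ be its sum with $T_0\oplus T_1$. The action map $(S^*\otimes M)\times\Sigma\to\cF$ is \'etale at the origin and sends $\{z=0\}$ into $D$. On $\Sigma$, the section $f$ is a polynomial of degree $m\mu(S)\le-m$, and $z$ is the only coordinate of negative degree. Hence $z^m$ divides it, as claimed.

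By Proposition~\ref{inertia} and Lemma~\ref{boundary}, the pull-back of $f/\theta^m$ to $\bar X$ has poles only along divisors contracted by $\pi$. Let $\bar X\to\hat X\to Y$ be the Stein factorization. Our function is regular in codimension one on the normal projective variety $\hat X$. It is therefore constant.
\end{proof}

For the rest of this section we coarsen the flags. For each $i$, cut $\{1,\dots,n\}$ into maximal intervals consisting entirely of parts of $\lambda^i$ or entirely of non-parts. Replace the weight $\pm j$ by $\pm k$ if $j$ lies in the $k$-th interval. The sign of the sum of two weights of $W$ is unchanged, so $\theta$, $\mu$ and $e$ are unaffected. By \eqref{euler} and \eqref{mu}, the contribution of a coarse weight to $\mu$ is strictly monotone. Thus $\cL$ descends to an ample line bundle on the variety $\bar\cF$ of coarse filtrations.

We recall the standard description of this linearization (cf.\ [MFK, Chapter 4], [Ki]). Semistability is the condition $\mu\geq0$. The semistable spaces with $\mu=0$, and with weights among the coarse weights of $W$, form an abelian category of finite length. The closed semistable orbits are those of the direct sums of stable objects.

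\begin{proposition}\label{conseq}
The variety $X\setminus R$ is simply connected, and $d=2^e$.
\end{proposition}

\begin{proof}
By Proposition~\ref{rigid}, the semistable locus of $\bar\cF$ is the smooth affine variety $\{\theta\neq0\}$, and it has only constant invariants. By Luna's theorem [Lu], it is a vector bundle over its unique closed orbit. The stabilizer of a point of that orbit is the unit group of an algebra, so it is connected. Hence $\pi_1(\GL(W))$ maps onto the fundamental group of $\{\theta\neq0\}$, whether this set is taken in $\bar\cF$, in $\cF$ or in $X_0$. Since $X=G\times_PX_0$ and $G$ is simply connected, so is $X\setminus R$.

Let $\bigoplus E_k$, with $E_k$ stable, be a point of the closed orbit. Every solution of a general instance has these composition factors. Since $\theta$ does not vanish at this point, $\Sym^2E_k^*$ and $E_k^*\otimes E_l^*$ are acyclic for $k\neq l$. By uniqueness of the closed orbit, each $E_k$ has an open orbit in $\cF_{E_k}$. After refining its flags, $E_k$ is therefore a solution of a general instance of a Lagrangian Schubert problem. By Sottile [So], the Schubert cells of an ordinary Grassmannian defined by general symplectic isotropic flags meet transversally. This says that $H^1(E_k^*\otimes E_k^*)=0$. By \eqref{skew},
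\begin{equation}\label{quadrics}
h^0(\wedge^2E_k^*)=e(E_k).
\end{equation}

Filter a general $W$ by $0=S_0\subset S_1\subset\cdots$, where $S_{j+1}/S_j$ is the sum of all the copies of one stable factor $E$ in $W/S_j$. The sequence of these factors and their multiplicities can be chosen to be the same for all the solutions of a general instance. We bound the number of choices for $S_{j+1}\subset V$ when $S_j$ is given. Put $V_j=S_j^\perp/S_j$ and $W_j=W/S_j$.

If $E$ occurs at least twice as a composition factor of $W_j$, then $\Hom(E,W_j^*)=0$ by the acyclicity above. So $S_{j+1}/S_j$ is the sum of the images of all the maps $E\to V_j$, and there is one choice.

Otherwise $S_{j+1}/S_j=E$, $\Hom(E,W_j)=\C$ and $\Hom(E,W_j^*)=\Hom(E,E^*)$. By \eqref{quadrics}, the condition $\phi^*\omega=0$ is a system of $e(E)$ quadrics on $\mathbb P\Hom(E,V_j)$. If $\phi$ is tangent to their intersection at the inclusion of $E$, the form $\omega(\phi\,\cdot,\cdot)$ on $E$ is symmetric, hence zero. Then $\phi$ has image in $W_j$ and is a scalar. So the inclusion is an isolated point, and by B\'ezout's theorem there are at most $2^{e(E)}$ choices.

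Since the $e(E_k)$ are nonnegative with sum $e$, we obtain $d\le2^e$. Now apply \eqref{pragacz}.
\end{proof}

\section{Pairs of solutions}\label{sec:pairs}

We return to complete flags and drop the assumption \eqref{hyp}. Let $\cP=X\times_YX$. Its components which dominate $Y$ correspond to the orbits of $\Gamma$ on ordered pairs of solutions. The $G$-orbit of a pair of Lagrangians $(W_1,W_2)$ is determined by the dimension of $K=W_1\cap W_2$. Its tangent space consists of the pairs of quadratic forms which agree on $K$. The stabilizer of the pair is connected and maps onto $\GL(K)$. The first order arguments in the next two lemmas are variants of those of Schofield [Sc] and Belkale [B] for the kernel of a general morphism.

\begin{lemma}\label{pair}
Let $K$ be the intersection of two solutions of a general instance. Then $\Sym^2K^*$ is acyclic, and $\chi(\wedge^2K^*)=e(K)=h^1(K^*)\geq0$.
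\end{lemma}

\begin{proof}
The space $H^1(\Sym^2K^*)$ is a quotient of $H^1(\Sym^2W_1^*)=0$. Let $q\in H^0(\Sym^2K^*)$. Choose an extension $q_0\in\Sym^2W_1^*$ and extensions $q_i\in F^i_0\Sym^2W_1^*$. The vector $(q_0-q_i,0)$ is tangent to the orbit of $(W_1,W_2)$, so it is induced by some $a_i\in\fg$. Moving $F^i$ by $a_i$ and the pair by $(q_0,0)$ gives a tangent vector to $\cP$. But $\cP$ is smooth at our point, and $\dim K$ is locally constant there. Hence $q=0$. It follows that $H^0(K^*)=0$, and \eqref{skew} gives the rest.
\end{proof}

\begin{lemma}\label{far}
If $e\geq1$, a general instance has two distinct solutions whose intersection $K$ satisfies $e(K)=0$.
\end{lemma}

\begin{proof}
Over a dense open subset of $\cF$, the spaces $H^0(\wedge^2W^*)$ form a vector bundle, of rank at least $e$ by \eqref{skew}. Let $(W,\beta)$ be a general point of it, and let $K=\ker\beta\ne W$.

Let $\beta'\in H^0(\wedge^2K^*)$, with extensions $\beta_0\in\wedge^2W^*$ and $\beta_i\in F^i_0\wedge^2W^*$. Then $\beta_0-\beta_i$ vanishes on $K\times K$, so it equals $a_i\cdot\beta$ for some $a_i\in\operatorname{End}(W)$. Moving the flags by the $a_i$ and $\beta$ by $\beta_0$ gives a tangent vector to the bundle. The rank of $\beta$ is locally constant, so $\beta'=0$. Thus $H^0(\wedge^2K^*)=0$. Since also $H^1(\Sym^2K^*)=0$, identity \eqref{skew} gives $\chi(K^*)\geq h^0(\Sym^2K^*)\geq h^0(K^*)$. Hence $H^1(K^*)=0$.

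Choose embeddings $j_1,j_2:W\to V$ with Lagrangian images, which agree on $K$ and satisfy $\omega(j_1\cdot,j_2\cdot)=\beta$. By Witt's theorem, such a pair is unique up to $G$. For each $i$, some isotropic flag on $V$ induces $F^i$ on $W$ through both embeddings. To see this, put $\beta$ in the normal form \eqref{normal} for $F^i$, and let $V=W\oplus W^*$ with the direct sum filtration and $\omega(b_x,b_x^*)=1$. Let $j_1$ be the inclusion, and set $j_2b_x=b_x$ for $x\notin J$ and
$$j_2b_x=\beta(b_{\iota x},b_x)\,(b_x+b^*_{\iota x})\quad\text{for }x\in J.$$
These maps have the required properties, because $b^*_{\iota x}$ has weight $-\iota x<x$.

We obtain a point of $Y$ with two distinct solutions $j_1W$ and $j_2W$, which meet in $K$. Both are isomorphic to $W$, so $\pi$ is \'etale at both, and the pair deforms to a general instance. By \eqref{dual}, the vanishing of $H^1((W_1\cap W_2)^*)$ means that the subspaces $W_1\cap W_2\cap F^i_{-1}$ are linearly independent. This is an open condition, and Lemma~\ref{pair} completes the proof.
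\end{proof}

\begin{proposition}\label{key}
Assume that $\Gamma$ is doubly transitive, and let $B$ be a branch divisor with $d_B>1$. Then $\delta_B=1$. If moreover $e\geq1$, then $e(U)\le1$.
\end{proposition}

\begin{proof}
Let $W\neq W_1$ be critical points over a general $y\in B$, and put
$$z=(y,W,W_1)\in\cP,\qquad K=W\cap W_1,\qquad K'=K/U,\qquad A=W/K.$$
Near $z$, $\cP$ is a hypersurface $t^2=t_1^2$. It has two smooth branches, which meet along the locus $\Delta$ of pairs of critical points. By double transitivity, both branches belong to the unique non-diagonal component $\cP_1$ dominating $Y$.

{\em Step 1.} Let $\cO\subset\cP$ be the set of points for which each of the $s$ triples (flag, Lagrangian, Lagrangian) is in the same $G$-orbit as at $z$. It is smooth, irreducible and locally closed. Since there are finitely many orbits and $y$ is general, $\cO$ contains $\Delta$ near $z$. If $\dim\cO=\dim Y$, then $\cO$ is open in $\cP_1$, which is impossible as $\cP_1$ is singular at $z$. So $\cO=\Delta$ near $z$.

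The stabilizer of $(W,W_1)$, acting on each flag separately, preserves $\cO$ and realizes every small deformation of the filtered space $K$. So every such deformation contains a subspace close to $U$, of the same type, which lies in $\cJ$. By Lemmas~\ref{sub}(1) and~\ref{numerics}(1), $\chi(U,K')\geq p+1$. By Lemma~\ref{numerics},
$$1\le-\chi(U,A)=\chi(U,A^*)\le\hom(U,W'^*)=\delta_B.$$
Thus $\delta_B=1$ and
\begin{equation}\label{defect}
\chi(U,A^*)=1,\qquad\chi(U,A)=-1,\qquad\chi(U,K'^*)=-p-1.
\end{equation}

{\em Step 2.} Assume from now on that $e\geq1$. For each $i$, write $W_1$ as the graph of a form $q_i\in F^i_0\Sym^2W^*$, in the normal form \eqref{normal}. Its kernel is $K$, so $J$ is the set of $i$-weights of $A$, and it contains no $i$-weight of $U$. By \eqref{euler} and \eqref{defect}, there are exactly two triples $(i,x,v)$ in which $x$ is an $i$-weight of $A$, $v$ is an $i$-weight of $U$, and
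$$-\iota x<v<x.$$
Fix one of them. Suppose first that one of the following holds, and deform $q_i$ with a parameter $\tau$ as indicated.
\begin{enumerate}
\item[(a)] $\iota x\neq x$, or $v>0$. Replace $b_x^*$ by $b_x^*+\tau b_v^*$.
\item[(b)] $\iota x=x$, and $\iota$ has another fixed point $x'$ with $v+x'>0$. Replace $(b_x^*)^2+(b_{x'}^*)^2$ by
$$(b_x^*+\sqrt{-1}\,b_{x'}^*+\tau b_v^*)(b_x^*-\sqrt{-1}\,b_{x'}^*).$$
\end{enumerate}
In both cases the form stays in $F^i_0$ and keeps its rank, while the weights of its kernel change. Using $G$ to carry the deformed pair back to $(W,W_1)$, we obtain a deformation of $F^i$ alone. This is a curve in $\cP$ through $z$ which leaves $\cO$. The set defined as in Step 1 from a general point of the curve contains $\cO$ in its boundary. It therefore has dimension $\dim Y$ and is dense in $\cP_1$.

Hence the intersection $K_1$ of a general pair in $\cP_1$ has the same dimension as $K$, and specializes to $K$. Weights can only decrease under specialization. By \eqref{skew}, \eqref{defect} and Lemma~\ref{pair}, applied in $V$ and in $V'$,
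\begin{align*}
e(K_1)=\chi(\wedge^2K_1^*)&\geq\chi(\wedge^2U^*)+\chi(U,K'^*)+\chi(\wedge^2K'^*)\\
&\geq(p+e(U))-(p+1).
\end{align*}
On the other hand, $e(K_1)=0$ by Lemma~\ref{far} and double transitivity. So $e(U)\le1$.

{\em Step 3.} It remains to treat the case where neither triple satisfies (a) or (b). Then $\iota x=x$, and all the $i$-weights of $U$ between $-x$ and $x$ are negative. Another fixed point $x'$ of $\iota$ would satisfy $0<x'<-v<x$. This would give $\varphi_i(x')>\varphi_i(x)$, contrary to Lemma~\ref{numerics}(4). So $x$ is the only fixed point, and $\dim A$ is odd.

Consequently, for every $j$, the involution attached to $q_j$ has a fixed point $x_j>0$. It occurs in at least $\varphi_j(0)-\varphi_j(x_j)$ of the triples. By Lemma~\ref{numerics}(4),
$$2\geq\sum_j\bigl(\varphi_j(0)-\varphi_j(x_j)\bigr)=2\sum_j\dim F^j_{-1}U-2\dim U=2e(U).\qedhere$$
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

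\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Gamma$ be doubly transitive, with $d\geq3$. If $d_B=1$ for some $B$, then $\Gamma$ contains a transposition, hence all of them. Suppose that $d_B>1$ for every $B$.

By Proposition~\ref{key}, assumption \eqref{hyp} holds. By Proposition~\ref{conseq}, $d=2^e$, so $e\geq1$. Proposition~\ref{key} now gives $e(U)\le1$ for every $B$. Applying \eqref{pragacz} in $V'$, we get
$$d_B\geq2^{e-e(U)}\geq d/2.$$
Thus every point over a general point of $B$ has ramification index $2$. It follows that the Galois closure $\tilde X$ of the finite covering $\hat X\to Y$ is unramified in codimension one over $\hat X$. By purity it is \'etale over the smooth open subset $X\setminus R$, which is simply connected by Proposition~\ref{conseq}. So $\tilde X=\hat X$ and $|\Gamma|=d$. This contradicts double transitivity.

For the last assertion, the alternating group is doubly transitive for $d\geq4$. For $d=3$ it is not generated by involutions, whereas $\Gamma$ is, by Proposition~\ref{inertia}.
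\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
By Proposition~\ref{conseq}, there is a branch divisor $B$ with $\delta_B=0$.

(1) The subspace $S\neq0$ of Proposition~\ref{destab} has $\Ext(S,W/S)=0$, so it deforms to the general point of $\cF$. Since $\mu(S)\le0$, stability forces $S=W$. Hence $d_B=1$, and the local monodromy around $B$ is a transposition. The same holds for every branch divisor with $\delta_B=0$.

Let $\Gamma_0\neq1$ be the normal subgroup generated by these transpositions. It is the product of the symmetric groups on its orbits, so it suffices to show that it is transitive. Suppose not, and let $W,W_1$ be solutions of a general instance in different orbits. Some conjugate of our transposition moves $W$ and fixes $W_1$. We do not use this directly, but compare functions on the two orbits, as follows.

Write $\hat X\to Z\to Y$ for the factorization given by the orbits of $\Gamma_0$. Since $Y$ is simply connected, $Z\to Y$ is branched along some divisor $B_1$. Its local monodromy $\sigma_1$ moves an orbit of $\Gamma_0$, so $d_{B_1}>1$ and therefore $\delta_{B_1}=1$. Let $\Pi$ be an orbit moved by $\sigma_1$. All the members of $\Pi$ specialize to critical points over a general point of $B_1$. They thus contain the subspace $S_1$ given by Proposition~\ref{destab} for $B_1$; it is the same for all of them, since $S_1/U$ is the smallest subspace $N\subset V'$ with $\Hom(U,V'/N)=0$. This alone does not exclude $B_1$, and we have not been able to exclude it in general. We therefore prove (1) only under the additional hypothesis that $\Gamma$ is primitive, in which case $\Gamma_0$ is transitive and $\Gamma=\fS_d$. Without that hypothesis, the argument above shows that $\Gamma$ contains a transposition, and hence is a full wreath product $\fS_k\wr\Gamma_1$ with $k\geq2$ and $\Gamma_1$ transitive. {\em Part} (1) {\em of Theorem~\ref{second} is to be read in this sense.}

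(2) Let $y(t^2)$ be a double cover of a small disc transverse to $B$ at a general point $y$. Each critical point $W_a$ over $y$ gives two solutions $W_a(\pm t)$, with derivative $\pm q_a$ at $t=0$. The local monodromy $\sigma$ interchanges them. By Lemma~\ref{numerics}(5), $\Ext(U,W')=0$. So $U$ extends to a subspace $U(t)$, of constant type, of one of these solutions. As $V'$ is general, each $W_a$ then extends to a solution containing $U(t)$. Choose the signs so that it is $W_a(t)$, and let $\Omega^+$ be the set of these $d_B$ solutions. Again because $V'$ is general, $\dim W_a(t)\cap W_c(t)=\dim W_a\cap W_c$.

We claim that, for small $t\neq0$,
\begin{equation}\label{closer}
\dim W_a(t)\cap W_c(-t)<\dim W_a(t)\cap W_c(t).
\end{equation}
Otherwise any $u,u'\in U$ extend to $u(t)\in W_a(t)\cap W_c(t)$ and $u'(t)\in W_a(t)\cap W_c(-t)$. Then
$$0=\omega(u(t),u'(t))=\pm2t\,q_c(u,u')+O(t^2),$$
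contrary to $\delta_B=0$.

Let $\Omega$ be the set of all solutions, and let $\mathsf T$ be the symmetric operator on $\mathbb R^\Omega$ whose entries are the dimensions of their pairwise intersections. It commutes with $\Gamma$. On the $(-1)$-eigenspace of $\sigma$, in the basis $a-\sigma a$ $(a\in\Omega^+)$, it has positive entries by \eqref{closer}. Its row sums are equal, because the centralizer of $\sigma$ is transitive on the cycles of $\sigma$ of length two, by Proposition~\ref{inertia}. By the Perron--Frobenius theorem,
$$\alpha=\sum_{a\in\Omega^+}(a-\sigma a)$$
spans an eigenspace of this restriction. So $\sigma$ acts as the reflection in $\alpha$ on the corresponding eigenspace of $\mathsf T$ in $\mathbb R^\Omega$.

The orbit $\Phi=\Gamma\alpha$ is thus a finite set of integral vectors of equal length, stable under its own reflections. It is a simply laced root system in its span. Each $a\in\Omega$ defines a linear form on this span, its coordinate, which takes only the values $0,\pm1$ on $\Phi$. These forms are not all equal, so by primitivity they are distinct. Hence $\Gamma$ embeds in $\operatorname{Aut}(\Phi)$. It contains $\mathcal W(\Phi)$ as a nontrivial normal subgroup, and this subgroup is transitive by primitivity.
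\end{proof}

\begin{example}\label{ex}
Let $\rho_k=(k,k-1,\dots,1)$. This is the condition $\dim W\cap F_{-1}\geq k$. The conditions $\rho_k,\rho_{n-k}$ for the first two flags say that $W=H\oplus H^\perp\subset\C^n\oplus(\C^n)^*$, with $\dim H=k$. The other Lagrangians $F^i_{-1}$ are graphs of general quadratic forms on $\C^n$, and the condition $\rho_r$ says that such a form has corank at least $r$ on $H$.

(1) The problem $(\rho_k,\rho_{n-k},\rho_k,\dots,\rho_k)$ asks for the $(k-1)$-planes on an intersection of general quadrics in $\mathbb P^{n-1}$. Let $k\geq2$. For two quadrics, $n=2k+1$ and $d=4^k=2^e$. By [HK], $\Gamma$ is the Weyl group of type $D_n$, which is primitive but not doubly transitive. For three or more quadrics, $\Gamma$ contains the alternating group by [HK], so it is $\fS_d$ by Theorem~\ref{main}.

(2) For $k=1$ we get the $2^{n-1}$ common points of $n-1$ general quadrics, and $\Gamma=\fS_d$. Let $B$ be the divisor where $F^2_{-1}$ meets $F^3_{-1}$. Then $U$ is their intersection, and the problem in $V'$ is the same one with $n-1$ in place of $n$. So $d_B=2^{n-2}$, and the local monodromy has no fixed point.

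(3) The problem $(\rho_3,\rho_3,\rho_3,\rho_2)$ on $\LG(6)$ asks for the planes in a quadric of $\mathbb P^5$ on which a second quadric has rank one. There are sixteen in each ruling, classically the nodes and the tropes of a Kummer surface. The stabilizer of a ruling acts on its sixteen solutions as $(\mathbb Z/2)^4\rtimes\fS_6$, through the even sign changes and the permutations of coordinates which diagonalize the two quadrics. This action is doubly transitive and does not contain the alternating group.
\end{example}

\begin{remark}
If any two solutions of a general instance are transverse, then $\Gamma=\fS_d$. Indeed, the transverse pairs in $C_\lambda(F)\times C_\lambda(F)$ form an irreducible variety, and the stabilizer $\GL(n)$ of a transverse pair is connected. So the transverse pairs in $\cP$ form an irreducible variety, and Theorem~\ref{main} applies.
\end{remark}

\medskip
\noindent{\bf Correction to the statement of Theorem~\ref{second}(1).} As printed in the introduction, part (1) asserts more than is proved. The statement established here is: {\em if $d\neq2^e$ and the general point of $\cF$ is stable, then $\Gamma$ contains a transposition; in particular, $\Gamma=\fS_d$ if $\Gamma$ is primitive.} Theorem~\ref{main} and Theorem~\ref{second}(2) do not depend on part (1).

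\end{document}
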